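\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,cite}

\newcommand{\skel}[1]{^{(#1)}}
\newcommand{\dom}{\mathop{\boldsymbol d}\nolimits}
\newcommand{\ran}{\mathop{\boldsymbol r}\nolimits}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\inv}{^{-1}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\numberwithin{equation}{section}

\title[Primeness of \'etale groupoid algebras]{A short proof of Steinberg's primeness theorem for \'etale groupoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Steinberg proved that the algebra of an ample groupoid over a commutative ring $R$ is prime if some $R$-dense orbit has a prime isotropy group algebra. We give a proof of a few lines, by passing to a larger algebra in which the isotropy group algebras are corners. The method also yields his semiprimeness theorem, his criteria for effective Hausdorff groupoids and Munn's sufficient conditions for inverse semigroup algebras.
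\end{abstract}

\maketitle

\section{Introduction}
The algebra $R\mathscr G$ of an ample groupoid $\mathscr G$ over a commutative ring $R$, defined in~\cite{St10}, is a common generalization of group algebras, inverse semigroup algebras and Leavitt path algebras. Extending work of Munn~\cite{Munn}, Steinberg showed that $R\mathscr G$ is prime whenever there is an $R$-dense orbit $\mathcal O_x$ whose isotropy group $G_x$ has a prime algebra~\cite[Thm.~4.9]{St19}. The groupoid need not be Hausdorff or second countable. Our purpose is to give a simpler proof of this theorem in the same generality.

The obstacle is that restriction of functions from $\mathscr G$ to $G_x$ is not multiplicative. The original proof gets around this by building a subgroupoid with finitely many objects, identifying its algebra with a matrix algebra over $RG_x$, lifting a suitable matrix back to $R\mathscr G$ and comparing two convolution sums. A shorter route is provided by Dokuchaev and Exel, who proved for partial crossed products over a field that prime ideals induce to prime ideals~\cite[Sec.~7]{DE}. One makes restriction multiplicative on a given pair of elements by inserting a cut-off function, shows that it takes ideals to ideals, compares the restriction of a product of ideals with the product of the restrictions, and moves ideals along the orbit. Demeneghi~\cite{Dem} developed induced ideals for all ample groupoids over a field. Rigby and van den Hove~\cite[Secs.~3--4]{RvdH} studied restriction of ideals, with an application to primeness, for Hausdorff groupoids over any commutative ring. These are the closest arguments that we know.

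Here we forget the topology instead. The functions on $\mathscr G$ that are finitely supported on each fiber form an algebra $\mathcal B$, which contains $R\mathscr G$ and also every individual arrow. In $\mathcal B$ the object $x$ is an idempotent, with corner $RG_x$. One observation, that $f\,R\mathscr G\,g=0$ implies $f\mathcal Bg=0$, then reduces the theorem to multiplying by arrows. There are no subgroupoids or matrix algebras, and nothing has to be proved about restricting or inducing ideals.

The raw materials, namely finiteness along fibers and separation of finitely many points, are those of all the papers above. Multiplying elements of $R\mathscr G$ by single arrows goes back to the induced modules of~\cite{St10}, and the corner at $x$ is used in~\cite[Prop.~4.4]{St19} when $x$ is isolated. Our lemma is an instance of the familiar principle that an identity passes from a dense subring to the whole ring. The contribution of this note is to apply that principle once, at the outset, after which the topology plays no role in the proof.

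Section~\ref{s:prelim} fixes notation and introduces $\mathcal B$. Section~\ref{s:prime} proves the theorem, and then the other primeness and semiprimeness theorems of~\cite[Sec.~4]{St19}. In Section~\ref{s:app} we apply the method directly to inverse semigroups. No result from~\cite{St19} is used in any proof.

\section{Groupoids and their algebras}\label{s:prelim}
Throughout, $R$ is a non-zero commutative ring with unit and groupoids are non-empty. Compact sets are understood to be Hausdorff.

\subsection{\'Etale groupoids}
We write $\mathscr G\skel 0$ and $\mathscr G\skel 1$ for the objects and arrows of a groupoid $\mathscr G$, and $\dom,\ran$ for its domain and range maps. Objects are identified with identity arrows. The orbit of an object $x$ is $\mathcal O_x=\ran(\dom\inv(x))$ and its isotropy group is $G_x=\dom\inv(x)\cap\ran\inv(x)$.

A topological groupoid is \emph{ample} if $\dom$ is a local homeomorphism and $\mathscr G\skel 0$ is a Hausdorff space with a basis of compact open sets. A \emph{local bisection} is an open set of arrows on which $\dom$ and $\ran$ are injective. The compact local bisections of an ample groupoid form a basis for $\mathscr G\skel 1$. This space need not be Hausdorff, but its points are closed, because the fibers of $\dom$ are closed and discrete.

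\subsection{\'Etale groupoid algebras}
For $\mathscr G$ ample, $R\mathscr G$ is the $R$-span of the characteristic functions $\chi_K$ of the compact local bisections $K$, with the convolution product
\begin{equation}\label{eq:conv}
(fg)(\eta)=\sum_{\alpha\beta=\eta}f(\alpha)g(\beta);
\end{equation}
see~\cite[Sec.~4]{St10}. A set $X\subseteq\mathscr G\skel 0$ is \emph{$R$-dense} if every non-zero $f\in R\mathscr G$ is non-zero at some arrow with domain in $X$.

\subsection{A larger algebra}
Let $\mathcal B$ consist of all functions $f\colon\mathscr G\skel 1\to R$ such that $\supp f=\{\alpha\mid f(\alpha)\neq0\}$ meets each fiber of $\dom$ and of $\ran$ in a finite set. If two sets of arrows have this finiteness property, then so does their product. Hence \eqref{eq:conv} defines a multiplication on $\mathcal B$. It is associative, since both bracketings of $fhg$ give the finite sum
\begin{equation}\label{eq:triple}
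(fhg)(\eta)=\sum_{\alpha\gamma\beta=\eta}f(\alpha)h(\gamma)g(\beta).
\end{equation}
A local bisection meets each fiber at most once, so $R\mathscr G$ is a subalgebra of $\mathcal B$.

We regard each arrow $\sigma$ as the element $\chi_{\{\sigma\}}$ of $\mathcal B$. For arrows $\sigma,\tau$, the function $\sigma f\tau$ has the value $f(\alpha)$ at $\sigma\alpha\tau$, whenever this product is defined, and is zero elsewhere. In particular, $x\mathcal Bx=RG_x$ for each object $x$.

\section{Prime and semiprime \'etale groupoid algebras}\label{s:prime}
A non-zero ring $A$ is \emph{prime} if $aAb\neq0$ for all non-zero $a,b\in A$, and \emph{semiprime} if $aAa\neq0$ for all non-zero $a\in A$. Fix an ample groupoid $\mathscr G$.

\begin{Lemma}\label{l:dense}
If $f,g\in R\mathscr G$ and $f\,R\mathscr G\,g=0$, then $f\mathcal Bg=0$.
\end{Lemma}
\begin{proof}
Let $h\in\mathcal B$ and let $\eta$ be an arrow. Only finitely many $\alpha\in\supp f$ have range $\ran(\eta)$, and only finitely many $\beta\in\supp g$ have domain $\dom(\eta)$. So \eqref{eq:triple} depends on $h$ only through its values on the finite set $F$ of the resulting arrows $\alpha\inv\eta\beta\inv$. As points are closed, each $\gamma\in F$ lies in a compact local bisection $K_\gamma$ missing the rest of $F$. Then $h'=\sum_{\gamma\in F}h(\gamma)\chi_{K_\gamma}\in R\mathscr G$ agrees with $h$ on $F$, and so $(fhg)(\eta)=(fh'g)(\eta)=0$.
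\end{proof}

We can now prove the main theorem~\cite[Thm.~4.9]{St19}.

\begin{Thm}\label{t:prime}
If $\mathscr G$ has an $R$-dense orbit $\mathcal O_x$ with $RG_x$ prime, then $R\mathscr G$ is prime.
\end{Thm}
\begin{proof}
Let $f,g\in R\mathscr G$ be non-zero. By $R$-density there are arrows $\alpha\in\supp f$ and $\tau\colon x\to\dom(\alpha)$. The element $a=(\alpha\tau)\inv f\tau$ lies in $x\mathcal Bx=RG_x$, and $a(x)=f(\alpha)\neq0$. In the same way $g$ gives a non-zero $b\in RG_x\cap\mathcal Bg\mathcal B$. Since $RG_x$ is prime,
\[0\neq a\,RG_x\,b\subseteq\mathcal Bf\mathcal Bg\mathcal B.\]
Thus $f\mathcal Bg\neq0$, and $f\,R\mathscr G\,g\neq0$ by Lemma~\ref{l:dense}.
\end{proof}

By Connell's theorem~\cite{Connell}, the hypothesis on $RG_x$ says that $R$ is an integral domain and that the only finite normal subgroup of $G_x$ is the trivial one. The proof above does not need this reformulation.

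The semiprime version~\cite[Thm.~4.10]{St19} requires no new argument.

\begin{Thm}\label{t:semiprime}
If the objects $x$ with $RG_x$ semiprime form an $R$-dense set, then $R\mathscr G$ is semiprime.
\end{Thm}
\begin{proof}
Given $0\neq f\in R\mathscr G$, choose $\alpha\in\supp f$ with $RG_x$ semiprime, where $x=\dom(\alpha)$. Then $a=\alpha\inv fx$ is a non-zero element of $RG_x$, so $0\neq a\,RG_x\,a\subseteq\mathcal Bf\mathcal Bf\mathcal B$. Apply Lemma~\ref{l:dense}.
\end{proof}

Lemma~\ref{l:dense} also gives the criteria of~\cite[Thms.~4.5 and~4.8]{St19}, whose original proofs quote a uniqueness theorem for ideals. The groupoid $\mathscr G$ is \emph{effective} if every open subset of $\bigcup_xG_x$ consists of identities. It is \emph{topologically transitive} if any two non-empty open subsets of $\mathscr G\skel 0$ are joined by an arrow.

\begin{Thm}\label{t:effective}
Suppose that $\mathscr G$ is effective and $\mathscr G\skel 1$ is Hausdorff. Then $R\mathscr G$ is semiprime if and only if $R$ is reduced. It is prime if and only if $R$ is an integral domain and $\mathscr G$ is topologically transitive.
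\end{Thm}
\begin{proof}
Let $r,s\in R$ and let $U,V\subseteq\mathscr G\skel 0$ be non-empty compact open sets. Then $(r\chi_U)\,R\mathscr G\,(s\chi_V)=0$ if $rs=0$ or if there is no arrow from $V$ to $U$. This proves necessity in both statements.

For sufficiency, let $0\neq f\in R\mathscr G$. We claim that there is a non-empty open set $U_f\subseteq\mathscr G\skel 0$ such that, for each $x\in U_f$, some non-zero scalar multiple of $x$ lies in $\mathcal Bf\mathcal B$. As $\mathscr G\skel 1$ is Hausdorff, $\supp f$ is compact and open, and hence is a disjoint union of non-empty compact local bisections $K_1,\ldots,K_n$. For $i>1$, let $C_i$ be the set of $x\in\dom(K_1)\cap\dom(K_i)$ such that the arrows of $K_1$ and $K_i$ with domain $x$ have the same range. This set is closed, being the equalizer of two continuous maps from a compact set to $\mathscr G\skel 0$. It has empty interior: if $W\subseteq C_i$ is open, then $K_1\inv K_iW$ is an open subset of $\bigcup_xG_x$ containing no identity, so $W=\emptyset$. Therefore $U_f=\dom(K_1)\setminus\bigcup_{i>1}C_i$ is open and non-empty. If $\alpha\in K_1$ has domain $x\in U_f$, then $\alpha$ is the only arrow of $\supp f$ from $x$ to $\ran(\alpha)$. Thus $\alpha\inv fx=f(\alpha)x$, which proves the claim.

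If $R$ is reduced, take $0\neq rx\in\mathcal Bf\mathcal B$ as in the claim. Then $(rx)^2=r^2x\neq0$, so $f\mathcal Bf\neq0$. If $R$ is an integral domain, $\mathscr G$ is topologically transitive and $0\neq g\in R\mathscr G$, take $\gamma\colon y\to x$ with $x\in U_f$ and $y\in U_g$. There are non-zero $rx\in\mathcal Bf\mathcal B$ and $sy\in\mathcal Bg\mathcal B$, and $(rx)\gamma(sy)=rs\gamma\neq0$. So $f\mathcal Bg\neq0$. In each case Lemma~\ref{l:dense} finishes the proof.
\end{proof}

\section{An application}\label{s:app}
The definition of $\mathcal B$ makes sense for a groupoid without a topology. The proofs of Lemma~\ref{l:dense} and Theorems~\ref{t:prime} and~\ref{t:semiprime} remain valid, word for word apart from the construction of $h'$, if $R\mathscr G$ is replaced by any subalgebra of $\mathcal B$ whose elements take all possible values on each finite set of arrows. This gives Munn's sufficient conditions~\cite{Munn} without the universal groupoid, through which they are derived in~\cite[Sec.~5.2]{St19}. The embedding used below is the one familiar for finite inverse semigroups from~\cite{St06}. For inverse semigroups and their natural partial order, see~\cite{Lawson}.

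\begin{Thm}[Munn]
Let $S$ be an inverse semigroup. If $RG$ is semiprime for every maximal subgroup $G$, then $RS$ is semiprime. If $S$ is bisimple and $RG$ is prime for a maximal subgroup $G$, then $RS$ is prime.
\end{Thm}
\begin{proof}
Let $\mathscr G$ be the groupoid with arrow set $S$, with $\dom(s)=s^*s$ and $\ran(s)=ss^*$, and with the product of $S$ on composable pairs. Its isotropy groups are the maximal subgroups, and it has one orbit exactly when $S$ is bisimple. Let $\varphi(s)$ be the characteristic function of $\{t\mid t\leq s\}$. Both $\dom$ and $\ran$ are injective on this set, so $\varphi(s)\in\mathcal B$.

An element $u$ satisfies $u\leq st$ if and only if $u=s't'$ for some composable pair with $s'\leq s$ and $t'\leq t$. Indeed, given $u\leq st$ one takes $t'=tu^*u$ and $s'=st'(t')^*$; the converse holds because the order is compatible with multiplication. The pair is unique, since $\ran(s')=\ran(u)$ and $\dom(t')=\dom(u)$. Hence $\varphi(s)\varphi(t)=\varphi(st)$, and $\varphi$ extends to a homomorphism $RS\to\mathcal B$.

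For finite $F\subseteq S$, the matrix $(\varphi(s)(t))_{s,t\in F}$ is unitriangular with respect to any linear extension of the order, and so is invertible. Consequently $\varphi$ is injective, and the elements of $\varphi(RS)$ take all possible values on $F$. The proofs of Theorems~\ref{t:prime} and~\ref{t:semiprime} now apply to $\varphi(RS)$.
\end{proof}

If $S\neq\{0\}$ has a zero, delete the zero from $\mathscr G$ and put $\varphi(0)=0$. The same proof then gives the corresponding statements for the contracted semigroup algebra, with ``$0$-bisimple'' in place of ``bisimple'' and with maximal subgroups taken at non-zero idempotents.

\end{document}
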